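\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Coh}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}

\title{Forcing as a computational process: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins, Miller and Williams proved that generic filters and forcing extensions of a countable model of $\ZF$ can be computed from its diagrams, level by level in the L\'evy hierarchy, but that no Borel procedure does this in a way that respects isomorphism. We give simpler proofs of both theorems under the original hypotheses. The positive theorem comes down to one translation of formulae and one kind of certificate in the ground model. The negative theorem comes down to the zero--one law: an invariant procedure would select a representative from each class of binary sequences modulo finite difference.
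\end{abstract}

\maketitle

\section{Introduction}

A forcing argument begins with a countable model $M$, chooses a generic filter $G$, and passes to the extension $M[G]$. Each step has the look of an algorithm. Hamkins, Miller and Williams \cite{HMW} determined how far this impression is correct.

\begin{mainquestion*}
How much must an oracle know about $M$ in order to build $M[G]$, and can the outcome be made independent of how $M$ is presented?
\end{mainquestion*}

Their answer consists of two theorems, both of which we reprove here. All models are presented with domain $\omega$, and they may be ill-founded. The classes $\Delta_0=\Sigma_0$ and $\Sigma_n$ are those of the L\'evy hierarchy, and the $\Sigma_n$-diagram of $M$ is the set of $\Sigma_n$-sentences with parameters that hold in $M$.

\begin{maintheorem}[Forcing is computable, \cite{HMW}]\label{main:positive}
Let $M\models\ZF$ and let $\P\in M$ be a forcing notion. There are an $M$-generic filter $G\subseteq\P$ and a presentation of $M[G]$ with the following properties.
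\begin{enumerate}
\item The atomic diagram of $M$ computes $G$, given finitely many parameters.
\item The $\Delta_0$-diagram of $M$ computes $G$ and the $\Delta_0$-diagram of $M[G]$, hence also its atomic diagram, uniformly in $M$ and $\P$.
\item The $\Sigma_n$-diagram of $M$ computes that of $M[G]$, uniformly in $M$, $\P$ and $n$. The same therefore holds for the full elementary diagrams.
\end{enumerate}
\end{maintheorem}

We prove this in Sections~\ref{sec:filters} and~\ref{sec:extensions}. The original proof \cite[Section~4]{HMW} calculates the complexity of the usual forcing relation in four stages. The class of names is $\Delta_1$; the atomic forcing relations are $\Delta_1$; forcing a $\Delta_0$-formula is $\Delta_1$, by closure under bounded quantification; and forcing a $\Sigma_n$-formula is $\Sigma_n$, by using Replacement to move bounded quantifiers past unbounded ones. In our proof names never have to be recognized and quantifiers never have to be exchanged. A single certificate for forced equality answers every bounded question about given names, and the unbounded quantifiers are copied as they stand.

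The ingredients are classical. Treating every set as a name is Shoenfield's convention \cite{Sho}. Our translation is a form of Cohen's strong forcing \cite{Coh}, whose control of quantifier complexity is familiar in computability theory \cite{Fef,AKMS}. The idea of searching $M$ for a certificate that a recursion has been carried out comes from \cite{HMW}.

The second theorem says that dependence on the presentation cannot be avoided. We state it in the strong form established by Schlicht's argument in \cite[Section~8]{HMW}.

\begin{maintheorem}[Forcing is not functorial, \cite{HMW}]\label{main:negative}
Assume that $\ZF$ is consistent. No Borel function assigns to each pair $(M,\P)$ a presentation of a $\P$-generic extension $M[G]$ so that isomorphic pairs receive isomorphic, or even elementarily equivalent, extensions. This remains true if the function need only supply the filter $G$, and only for models of $\ZFC$.
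\end{maintheorem}

The proof is in Section~\ref{sec:nonfunctoriality}. We keep Schlicht's example, a Cohen extension of a pointwise definable model together with a forcing that codes some finite variant of the Cohen real. His argument forces over an auxiliary countable transitive model containing a code for the Borel function, introduces names for presentations, and follows the effect of changing one bit through two layers of forcing. We replace all of this with a continuous family of examples and the zero--one law. The connection between Cohen extensions and equality modulo finite was used earlier by Clemens, Coskey and Dworetzky \cite[Theorem~3.2]{CCD} and by Smythe \cite{Smy}, in studying the classification of models and of generics.

\section{Computing generic filters}\label{sec:filters}

Fix $M\models\ZF$ and a forcing notion $\P=(P,\le)$ in $M$. The letters $p,q,r,s$ range over conditions, $q\le p$ means that $q$ is stronger, and set-theoretic notation is interpreted in $M$. An \emph{antichain} is a set of pairwise incompatible conditions. A set $D\subseteq P$ is \emph{predense} if every condition is compatible with a member of $D$; in particular, dense sets are predense.

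The algorithm of \cite{HMW} recovers $\le$ from the atomic diagram by decoding Kuratowski pairs. We can avoid this, because the usual construction of a generic needs only compatibility. Finitely many conditions have a common extension exactly when some filter in $M$ contains them all, and two distinct conditions are incompatible exactly when some antichain in $M$ contains both.

\begin{theorem}\label{thm:filter}
A single algorithm decides membership in an $M$-generic filter $G$, given $P$, the atomic diagram of $M$, and an oracle recognizing which elements of $M$ are filters, antichains and predense subsets of $\P$.
\end{theorem}

\begin{proof}
Go through the predense sets $D\in M$ in numerical order. For each, search for a condition $p\in D$ and a filter in $M$ containing both $p$ and the finitely many conditions chosen earlier, and choose this $p$. The search succeeds: the earlier choices have a common extension, this has a common extension $r$ with some $p\in D$, and $\{q:r\le q\}$ is a suitable filter.

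Let $G$ be the set of chosen conditions. It meets every predense set in $M$, and its members are pairwise compatible. For each $q\in P$ the set $\{q\}\cup\{p:p\perp q\}$ is predense. So either $q$ is chosen or a condition incompatible with $q$ is chosen, but not both. To decide whether $q\in G$, wait until either $q$ is chosen or an antichain is found containing $q$ and a chosen $p\ne q$.

The same dichotomy shows that $G$ is upward closed. It is also directed, since for $p,q\in G$ it meets the dense set of conditions that either extend both $p$ and $q$ or are incompatible with one of them.
\end{proof}

The filters, the antichains and the predense sets form three sets in $M$. With these as parameters, the atomic diagram answers all the queries of the algorithm, which proves Main Theorem~\ref{main:positive}(1). The three properties are also $\Delta_0$ in $\P$. So the $\Delta_0$-diagram computes the same $G$ from $\P$ alone.

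\section{Computing forcing extensions}\label{sec:extensions}

In this section $G$ may be any $M$-generic filter on $\P$. Let us recall the construction of $M[G]$, in the form that applies to ill-founded models. Every $x\in M$ serves as a name, those of its elements that are not Kuratowski pairs $(u,r)$ with $r\in P$ being ignored.\footnote{Hereditarily deleting the ignored elements produces a conventional name and does not affect \eqref{eq:recursion}, so the resulting structure is the usual one. See \cite[Chapter~VII]{Kun} for forcing in general and \cite{Cor} for ill-founded ground models.} By recursion in $M$, one defines $p\forces x=y$ to mean
\begin{equation}\label{eq:recursion}
\begin{aligned}
&\forall (u,r)\in x\ \ \forall q\le p,r\ \ \exists (v,s)\in y\ \ \exists q'\le q,s\ \ (q'\forces u=v),\quad\text{and}\\
&\forall (v,s)\in y\ \ \forall q\le p,s\ \ \exists (u,r)\in x\ \ \exists q'\le q,r\ \ (q'\forces u=v).
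\end{aligned}
\end{equation}
The extension $M[G]$ consists of equivalence classes $[x]$ of names, where
\begin{enumerate}
\item[(a)] $[x]=[y]$ if and only if $p\forces x=y$ for some $p\in G$;
\item[(b)] the elements of $[x]$ are the classes $[u]$ such that $(u,r)\in x$ for some $r\in G$.
\end{enumerate}
As usual, $p\forces y\in x$ means that densely many $q\le p$ satisfy $q\le r$ and $q\forces y=u$ for some $(u,r)\in x$. So by genericity, (b) agrees with defining membership through forcing. The proof of Main Theorem~\ref{main:positive} uses nothing about $M[G]$ beyond this description.

An algorithm cannot carry out the recursion \eqref{eq:recursion}, but it can recognize a solution.

\begin{definition}
A \emph{table} for a tuple $\vec x$ is a pair $(t,e)$, where $t$ is a transitive set containing the entries of $\vec x$ and $e\subseteq P\times t\times t$ satisfies the recursion \eqref{eq:recursion} on $t$, with $(p,x,y)\in e$ in place of $p\forces x=y$ throughout.
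\end{definition}

\begin{lemma}\label{lem:table}
Being a table for $\vec x$ is $\Delta_0$ in $\vec x$ and $\P$. In $M$, every tuple has a table, and in every table $e$ is the restriction of forced equality to $t$.
\end{lemma}

\begin{proof}
The quantifiers in the definition are all bounded. For existence, take $t$ to be the transitive closure of the set of entries and let $e$ be the restriction of forced equality. This works because $(u,r)\in x\in t$ implies $u\in t$. Such a $u$ also has smaller rank than $x$, so any two solutions on $t$ agree, by induction in $M$ on the rank of $x$.
\end{proof}

Next we translate statements about $M[G]$ into statements about $M$. Regard formulae as built from equalities using $\vee$, $\neg$, $\exists u\in x$ and $\exists u$, with $x\in y$ rewritten as $\exists u\in y\,(u=x)$. To each $\varphi(\vec x)$ associate a formula $\varphi^*(p,\vec x)$ with parameter $\P$, as follows.
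\[
\begin{array}{rcl}
(x=y)^*(p) &\text{is}& p\forces x=y,\\[2pt]
(\varphi\vee\psi)^*(p) &\text{is}& \varphi^*(p)\vee\psi^*(p),\\[2pt]
(\neg\varphi)^*(p) &\text{is}& \neg\,\exists q\le p\ \varphi^*(q),\\[2pt]
(\exists u\in x\ \varphi)^*(p) &\text{is}& \exists (u,r)\in x\ \bigl(p\le r\wedge\varphi^*(p)\bigr),\\[2pt]
(\exists u\ \varphi)^*(p) &\text{is}& \exists u\ \varphi^*(p).
\end{array}
\]
The last clause asks for a witness at $p$ itself. The usual forcing relation asks for witnesses densely below $p$, and this is what makes an exchange of quantifiers necessary there.

\begin{lemma}\label{lem:truth}
$M[G]\models\varphi([\vec x])$ if and only if $M\models\varphi^*(p,\vec x)$ for some $p\in G$.
\end{lemma}

\begin{proof}
The clauses show that each $\varphi^*$ passes from a condition to all stronger ones. Now use induction on $\varphi$. Equality is (a), and disjunction and the unbounded quantifier are immediate. The bounded quantifier follows from (b), since any $p\in G$ can be strengthened within $G$ to lie below a given $r\in G$, and $G$ is upward closed. For negation, the conditions satisfying $\varphi^*$ or $(\neg\varphi)^*$ form a dense set in $M$, so $G$ contains a condition of one of these kinds. It cannot contain both kinds, since a common extension would satisfy $\varphi^*$ and lie below a condition satisfying $(\neg\varphi)^*$.
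\end{proof}

We write $\Sigma_{n+1}$-formulae as $\exists\vec u\,\neg\psi$ with $\psi$ in $\Sigma_n$, allowing $\vec u$ to be empty.\footnote{If bounded quantifiers are also permitted in the prefix, first convert the formula to this form. The standard conversion is effective and valid in all models of $\ZF$.}

\begin{theorem}\label{thm:extension}
For every $M$-generic $G\subseteq\P$ there is a presentation of $M[G]$ whose $\Sigma_n$-diagram is computable from $G$ and the $\Sigma_n$-diagram of $M$, for every $n\ge0$. The map $x\mapsto[x]$ is computable from $G$ and the $\Delta_0$-diagram. The algorithms are uniform in $M$, $\P$, $G$ and $n$.
\end{theorem}

\begin{proof}
Let $\varphi(\vec x)$ be $\Sigma_n$. We claim that, for given names $\vec x$ and any condition $p$, the $\Sigma_n$-diagram of $M$ decides both
\begin{equation}\label{eq:queries}
\varphi^*(p,\vec x)\qquad\text{and}\qquad\exists q\le p\ \varphi^*(q,\vec x).
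\end{equation}

Suppose first that $\varphi$ is $\Delta_0$. Replacing each $q\forces u=v$ in $\varphi^*$ by $(q,u,v)\in e$ gives a $\Delta_0$-formula $\varphi^e$. If $(t,e)$ is a table for $\vec x$, then every name reached by the bounded quantifiers lies in $t$, so $\varphi^e(p,\vec x)$ is equivalent to $\varphi^*(p,\vec x)$ by Lemma~\ref{lem:table}. We therefore search $M$ for one table, after which both statements in \eqref{eq:queries} become $\Delta_0$ queries.

For $n\ge1$ we rewrite them, effectively, as $\Sigma_n$-formulae. If $\delta$ is $\Delta_0$, then by the previous paragraph $(\exists\vec u\,\delta)^*(p,\vec x)$ is equivalent to the $\Sigma_1$-formula
\[
\exists\vec u,t,e\ \bigl[(t,e)\text{ is a table for }\vec x,\vec u\ \wedge\ \delta^e(p,\vec x,\vec u)\bigr].
\]
If $\psi^*$ has been written in $\Sigma_n$ form, with $n\ge1$, then $\exists q\le p\ \psi^*(q)$ is also $\Sigma_n$, as the new quantifier joins the leading block. Hence $(\exists\vec u\,\neg\psi)^*$, which is $\exists\vec u\,\neg\,\exists q\le p\ \psi^*(q)$, is $\Sigma_{n+1}$. This proves the claim.

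To decide whether $M[G]\models\varphi([\vec x])$, test \eqref{eq:queries} for each $p\in G$ in turn. Answer yes if the first statement holds, and no if the second fails. By Lemma~\ref{lem:truth}, applied to $\varphi$ and to $\neg\varphi$, this halts with the correct answer.

In particular, $G$ and the $\Delta_0$-diagram decide whether $[x]=[y]$. So they can list in increasing order the numerically least representatives of the classes, and find the representative of any given name. This list identifies $M[G]$ with $\omega$, in a way that does not depend on $n$.
\end{proof}

Applying Theorem~\ref{thm:extension} to the filter of Section~\ref{sec:filters} gives parts (2) and (3), and completes the proof of Main Theorem~\ref{main:positive}.
\smallskip

Although it is not needed for the main theorems, let us remark that the proof extends to the larger language mentioned in \cite{HMW}, which has constants for names and a predicate for the ground model. The constants are handled by the map $x\mapsto[x]$. The predicate is translated as $\exists z\ (p\forces x=\check z)$, and we need only bound $z$. Require a table to include the function $z\mapsto\check z$, mapping $t$ into $t$, and to satisfy
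\[
\{w\in t: p\forces\check w\in x\}\in t\qquad\text{for all }p\in P\text{ and }x\in t.
\]
These are $\Delta_0$ requirements. They can be met with $t$ any large enough $V_\alpha$ closed under $z\mapsto\check z$, since $p\forces\check w\in x$ implies that $w$ has smaller rank than $x$. Now if $x\in t$ and $p\forces x=\check z$, then $z\in t$, by induction on the rank of $x$. Indeed, for each $w\in z$ some condition forces $u=\check w$ for some $(u,r)\in x$. So $z\subseteq t$, and $z$ is the displayed set.

\section{Non-functoriality}\label{sec:nonfunctoriality}

For $a,b\in2^\omega$, write $a=^*b$ if $a$ and $b$ differ in only finitely many places. Kolmogorov's zero--one law says that a Borel subset of $2^\omega$ closed under $=^*$ has coin-tossing measure $0$ or $1$. We shall build pairs $(M_a,\P_a)$ whose isomorphism type depends only on the $=^*$-class of $a$, while the theory of any generic extension singles out a member of that class.

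We use the textbook properties of forcing, which hold for ill-founded models as well. Forcing preserves $\ZFC$, the ordinals and $L$, and adding a Cohen real preserves $\GCH$. An automorphism $\pi\in M$ of $\P$ induces an isomorphism $M[G]\cong M[\pi G]$ over $M$, which sends the generic of the first model to the $\pi$-preimage of the generic of the second. We also use the following case of Easton's theorem \cite{Eas}, \cite[Chapter~VIII, \S4]{Kun}. In $\ZFC+\GCH$, for each $y\in2^\omega$ the full-support product
\[
\E_y=\prod_{n<\omega}\Add(\aleph_n,\aleph_{n+1+y(n)})
\]
preserves cardinals and forces $2^{\aleph_n}=\aleph_{n+1+y(n)}$ for all $n<\omega$.

\begin{lemma}\label{lem:family}
If $\ZF$ is consistent, then there are models $M_a\models\ZFC$ with forcing notions $\P_a\in M_a$, for $a\in2^\omega$, and sentences $\theta_0,\theta_1,\ldots$ such that:
\begin{enumerate}
\item the number $\P_a$ and the elementary diagram of $M_a$ depend continuously on $a$;
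\item if $a=^*b$, then $(M_a,\P_a)\cong(M_b,\P_b)$;
\item if $G\subseteq\P_a$ is $M_a$-generic, then for all but finitely many $k$ we have $M_a[G]\models\theta_k$ if and only if $a(k)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A model of $\ZF+V{=}L$ has definable Skolem functions, so its definable elements form an elementary submodel. Thus there is a countable $N\models\ZFC+V{=}L$ in which every element is definable without parameters. Fix a presentation of $N$. It may have nonstandard integers, but the index $k$ will always be standard.

Let $\Coh=(2^{<\omega})^N$, and let $D_0,D_1,\ldots$ list its dense open subsets in $N$. Successively choose strings $s_0,s_1,\ldots\in\Coh$ so that for every $a\in2^\omega$,
\[
a^{[k]}:=s_0\cat a(0)\cat s_1\cat\cdots\cat a(k-1)\cat s_k\ \in\ D_k.
\]
At stage $k$ there are only $2^k$ strings to consider, and we lengthen $s_k$ once for each. The length $n_k$ of $a^{[k]}$ does not depend on $a$. The $n_k$ are increasing, and they are cofinal in $\omega^N$, since for each $m\in\omega^N$ the strings of length at least $m$ form some $D_k$.

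The strings $a^{[k]}$ generate an $N$-generic filter $g_a$. Let $M_a=N[g_a]$, presented as in Theorem~\ref{thm:extension}, and let $c_a\in M_a$ be its Cohen real. Then $M_a\models\ZFC+\GCH$, and $c_a(n_k)=a(k)$ for all $k$. Inside $M_a$, let $\P_a$ be the lottery sum of the $\E_y$ over all finite variants $y$ of $c_a$, that is, their disjoint union with a greatest element added. A generic for $\P_a$ selects one such $y$ and is generic for $\E_y$. Finally, fix a formula $\nu_k$ defining $n_k$ in $N$, and let $\theta_k$ be the sentence
\[
\exists n<\omega\ \bigl(\nu_k^L(n)\wedge 2^{\aleph_n}>\aleph_{n+1}\bigr).
\]

For (1), take as a fixed oracle the elementary diagram of $N$ together with the sequence of the $s_k$. From this and $a$ we can decide whether a string is in $g_a$, by comparing it with a long enough $a^{[k]}$. Theorem~\ref{thm:extension} then computes the elementary diagram of $M_a$ and the element $c_a$, which is the class of a fixed name. A search finds $\P_a$, which is defined from $c_a$ by a fixed formula. A function computable from a fixed oracle is continuous.

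For (2), let $\pi\in N$ be the automorphism of $\Coh$ that flips the finitely many coordinates $n_k$ with $a(k)\ne b(k)$. It carries $g_a$ to $g_b$. The induced isomorphism $M_a\cong M_b$ takes $c_a$ to a finite variant of $c_b$, and so it takes $\P_a$ to $\P_b$.

For (3), let $y$ be the variant selected by $G$. The constructible universe of $M_a[G]$ is $N$, so $\nu_k^L$ defines $n_k$ there. By Easton's theorem, $\theta_k$ holds exactly when $y(n_k)=1$. Now $y$ agrees with $c_a$ above some $m\in\omega^N$, and only finitely many $n_k$ are at most $m$. For all other $k$ we have $y(n_k)=c_a(n_k)=a(k)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:negative}]
Suppose that a Borel function $\Phi$ assigns elementarily equivalent extensions to isomorphic pairs. The elementary diagram of a presentation is a Borel function of its atomic diagram. In particular, if $\Phi$ supplies only filters, then Theorem~\ref{thm:extension} converts it to a Borel function supplying extensions. Define $f:2^\omega\to2^\omega$ by
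\[
f(a)(k)=1\quad\Longleftrightarrow\quad\Phi(M_a,\P_a)\models\theta_k.
\]
By Lemma~\ref{lem:family}(1), $f$ is Borel, and by (2) it is constant on each $=^*$-class. The zero--one law makes each bit of $f$ constant almost everywhere, so there is a $z\in2^\omega$ with $f(a)=z$ for almost every $a$. But (3) says that $f(a)=^*a$ for every $a$. So the countable set $\{a:a=^*z\}$ has measure $1$, a contradiction.
\end{proof}

The theorem includes the computable case, whichever diagram is used as the oracle, since the diagrams and the parameters of Section~\ref{sec:filters} are Borel functions of $(M,\P)$. It also rules out a Borel choice of corresponding filters for isomorphic pairs, since corresponding filters give isomorphic extensions.

Schlicht's theorem also excludes Borel procedures that take elementarily equivalent pairs to elementarily equivalent extensions. That is a consequence of Main Theorem~\ref{main:negative}, but our family shows that it requires no assumption on the procedure at all.

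\begin{corollary}
If $\ZF$ is consistent, then there are elementarily equivalent pairs $(M,\P)$ and $(M',\P')$ such that no $\P$-generic extension of $M$ is elementarily equivalent to a $\P'$-generic extension of $M'$.
\end{corollary}

\begin{proof}
For each formula $\varphi$, the set $\{a:M_a\models\varphi(\P_a)\}$ is clopen and closed under $=^*$, so it is empty or all of $2^\omega$. Thus all the pairs $(M_a,\P_a)$ are elementarily equivalent. Apply Lemma~\ref{lem:family}(3) to the two constant sequences.
\end{proof}

Hamkins, Miller and Williams observe that under $V=L$ there is an isomorphism-invariant procedure of complexity $\Delta^1_2$, and they ask about analytic and co-analytic ones. A function with Borel domain and analytic graph is Borel \cite[Theorem~14.12]{Kec}, so it is covered by Main Theorem~\ref{main:negative}. If the graph is co-analytic, then the sets $\{a:f(a)(k)=1\}$ above are $\boldsymbol{\Delta}^1_2$, and our proof used only their measurability. So there is no such procedure when all $\boldsymbol{\Delta}^1_2$ sets are Lebesgue measurable. We do not settle the remaining part of their question.

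\begin{question}
Is it consistent that forcing extensions can be chosen, invariantly under isomorphism, by a function with co-analytic graph?
\end{question}

\end{document}
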